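\documentclass[a4paper,11pt,DIV=15,parskip=half-,abstract=true]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dih}{\mathbb{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Adm}{\mathcal{A}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\sk{\langle}{\rangle}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Noncompact self-shrinkers of every genus\\ from radial graphs}
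\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Buzano, Nguyen and Schulz used equivariant min-max theory to show that $\R^3$ contains noncompact, embedded self-shrinkers with dihedral symmetry and any prescribed genus.
We give a proof which needs only classical facts about elliptic and parabolic equations and minimal surfaces.
The upper half of the self-shrinker is a limit of radial graphs, each solving a scalar Dirichlet problem on a spherical cap, and the lower half is obtained by reflection.
The genus is computed by gluing two polygons.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Huisken's monotonicity formula \cite{Huisken1990}, the singularities of mean curvature flow are described by solutions which contract homothetically.
It is therefore a basic question which topological types such solutions can have.

\begin{definition}
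A \emph{self-shrinker} is a surface $\Sigma\subset\R^3$ whose unit normal $\nu$ and mean curvature $H=\Div_\Sigma\nu$ are related by $H=\frac12\sk{x,\nu}$.
This is the Euler--Lagrange equation of the \emph{Gaussian area}
\[
F(\Sigma)\coloneqq\frac{1}{4\pi}\int_\Sigma e^{-\frac14\abs{x}^2}.
\]
\end{definition}

In genus zero, the properly embedded examples are planes, cylinders and the round sphere, by a theorem of Brendle \cite{Brendle2016}.
Ilmanen \cite{Ilmanen1998} predicted noncompact examples of every genus with dihedral symmetry.
For large genus these were constructed with gluing methods by Kapouleas, Kleene and M{\o}ller \cite{KKM2018} and by X.~Nguyen \cite{Nguyen2014}.
The general case is the main result of Buzano, H.~Nguyen and Schulz \cite{BNS}, and the purpose of this article is to give a simpler proof of it.

\begin{theorem}[Buzano--Nguyen--Schulz]\label{thm:main}
Let $g\geq0$ be an integer.
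Then $\R^3$ contains a connected, properly embedded (hence complete), noncompact self-shrinker $\Theta_g$ without boundary whose genus is $g$ and whose symmetry group contains the dihedral group $\dih_{g+1}$.
\end{theorem}

The proof in \cite{BNS} rests on min-max theory for embedded surfaces, with its regularity theorem and genus bounds, in the Gaussian and equivariant versions of Ketover--Zhou \cite{KetoverZhou} and Ketover \cite{KetoverPlatonic}.
It also uses the stability of the Gaussian isoperimetric inequality, L.~Wang's description of the ends of self-shrinkers \cite{Wang2016}, and Brendle's theorem.
Hoffman, Mart\'in and White \cite{HMW} later obtained such surfaces as blow-ups of mean curvature flows.
Related examples with two ends and any genus $g\geq2$ were found in a similar way by Ilmanen and White \cite{IlmanenWhite}; see also \cite{KetoverFatten}.
The constructions in \cite{HMW,IlmanenWhite} depend on Brendle's theorem and on the multiplicity one theorem of Bamler and Kleiner \cite{BamlerKleiner}.

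None of these results is needed here, and neither are varifolds or weak flows.
The key observation is that the part of $\Theta_g$ above the horizontal plane can be sought as a \emph{radial graph}.
The unknown is then a single function on a disc, and the gradient flow which finds it has no singularities.
We do not determine the number of ends of $\Theta_g$ or its behaviour as $g\to\infty$, which are the subject of a second theorem in \cite{BNS}, and we do not claim that our surfaces coincide with the earlier ones.

The proof occupies Section~\ref{sec:existence}.
In Sections~\ref{subsec:sweepout} and~\ref{subsec:pass} we find mountain pass solutions of a sequence of Dirichlet problems.
In Section~\ref{subsec:limit} we show that their graphs yield a connected surface in the upper half-space bounded by $2g+2$ horizontal rays.
In Section~\ref{subsec:genus} we reflect this surface and compute the genus.

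Several ideas are borrowed.
Our sweepout is a graphical version of the one in \cite{BNS}, and we exclude a flat limit as is done there, by showing that its Gaussian area would be an odd integer strictly between $1$ and $3$.
Building a surface from reflected discs follows Lawson \cite{Lawson1970}, and letting boundary values tend alternately to $\pm\infty$ follows Jenkins and Serrin \cite{JenkinsSerrin}.
Chang and Spruck \cite{ChangSpruck} used radial graphs to construct self-shrinking ends.
The flow of graphs with fixed boundary is modelled on \cite{Huisken1989}.
Self-shrinkers are detected by flowing a one-parameter family in \cite{DruganNguyen,ChuSun,IlmanenWhite,HMW}.
Finally, the identity \eqref{eqn:balance}, which gives us connectedness, is a form of the familiar torque balancing formula for minimal surfaces.

\section{Existence of self-shrinkers via radial graphs}\label{sec:existence}

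For $g=0$ we take the plane $P\coloneqq\{x_3=0\}$, so let $n\coloneqq g+1\geq2$.
Let $\theta$ be the angle around the $x_3$-axis and consider the $2n$ open rays
\[
\zeta_j\coloneqq\{(r\cos\tfrac{j\pi}{n},r\sin\tfrac{j\pi}{n},0)\mid r>0\},\qquad j\in\Z/2n\Z.
\]
The group $\dih_n$ is generated by the half-turns about the lines containing these rays.
We write $\psi$ for the half-turn about the $x_1$-axis.
Let $G$ be the group generated by the rotation $\theta\mapsto\theta+\frac{2\pi}{n}$ and the reflection $\theta\mapsto\frac{\pi}{n}-\theta$.
It preserves $x_3$ and $\sin n\theta$ and permutes the rays transitively.

Besides the maximum principle and elliptic regularity theory \cite{GT}, we use the following three classical facts.

\begin{enumerate}[label={\normalfont(\Alph*)}]
\item\label{fact:parabolic}
\emph{Quasilinear parabolic equations} (see \cite[Chapters IV, VIII and XII]{Lieberman}).
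On a closed disc, consider an equation $\partial_tu=a^{ij}(y,Du)D_{ij}u+b(y,u,Du)$ with smooth coefficients and $(a^{ij})$ positive definite.
For every smooth initial value $u_0$ there is a solution with time-independent boundary values on a maximal interval $[0,T)$.
It is smooth for $t>0$, and $u$ and $Du$ are continuous up to $t=0$.
If $\lVert u_0\rVert_{C^2}\leq\Lambda$ and $\abs{u}+\abs{Du}\leq\Lambda$, then $T=\infty$, and for $t\geq1$ each derivative of $u$ is bounded in terms of $\Lambda$ and the equation.

\item\label{fact:compact}
\emph{Compactness under curvature bounds.}
Let $S_k$ be properly embedded surfaces in an open set $\Omega\subseteq\R^3$ whose second fundamental forms are locally uniformly bounded, and whose boundaries converge locally smoothly, with multiplicity one, to a possibly empty embedded curve $\Gamma$.
Suppose that on each compact set, $S_k$ eventually satisfies $H=\sk{Y_k,\nu}$ for smoothly converging vector fields $Y_k$.
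Then $S_k$ is covered by graphs of locally uniform size, and the interior and boundary Schauder estimates give the following along a subsequence (cf.~\cite[\S\,3]{WhiteLectures}).
\begin{itemize}[nosep]
\item If $\Omega=\R^3$ and $0\in S_k$, then the pointed surfaces $(S_k,0)$ converge smoothly to a complete, connected, immersed surface whose boundary, if any, consists of components of $\Gamma$.
\item If the areas are locally uniformly bounded, then $S_k$ converges to a closed subset of $\Omega$.
Near each point $p$ of this set, $S_k$ consists of a finite number $m(p)$ of disjoint graphs, called \emph{sheets}.
Each converges smoothly to a disc through $p$, except that for $p\in\Gamma$ exactly one sheet converges instead to a half-disc bounded by $\Gamma$.
By the strong maximum principle, any two of the full discs coincide near $p$.
\end{itemize}

\item\label{fact:osserman}
\emph{Osserman's theorem} \cite[\S\,8]{Osserman}.
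A complete, connected, oriented minimal surface in $\R^3$ without boundary whose Gauss map omits an arc is a plane.
\end{enumerate}

\subsection{The sweepout and its width}\label{subsec:sweepout}

The \emph{radial graph} of a function $u$ on a domain in $\Sp^2$ is the set of points $e^{u(\omega)}\omega$.
Its Gaussian area is $\frac1{4\pi}\int\rho(u)W$, where
\[
W\coloneqq\sqrt{1+\abs{\nabla u}^2},\qquad
\rho(s)\coloneqq\exp\bigl(2s-\tfrac14e^{2s}\bigr).
\]
Note that $\int_\R\rho=2$ and $\max\rho=4/e$.
Since $\rho'/\rho=2-\frac12e^{2s}$ is unbounded, we truncate it.
For each integer $k\geq2$, fix a smooth, nonincreasing function $f_k$ which equals $\rho'/\rho$ on $(-\infty,k]$ and is constant on $[k+1,\infty)$.
Define $\rho_k$ by $\rho_k'=f_k\rho_k$ and $\rho_k=\rho$ on $(-\infty,k]$.
Since $f_k\leq-1$ on $[1,\infty)$, we have
\begin{equation}\label{eqn:weight}
f_k\leq2,\qquad 0<\rho_k(s)\leq Ce^{-\abs{s}},\qquad \int_\R\rho_k=2+o(1).
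\end{equation}
Here and below, $C$ denotes constants independent of $k$, and $o(1)$ denotes quantities which depend only on $n$ and $k$ and tend to zero as $k\to\infty$.

Let $D_k\coloneqq\{\omega\in\Sp^2\mid\omega_3\geq\frac1k\}$.
We look for critical points of
\[
E_k(u)\coloneqq\int_{D_k}\rho_k(u)W
\quad\text{in}\quad
\Adm_k\coloneqq\{u\in C^\infty(D_k)\mid u\text{ is $G$-invariant},~u=k\sin n\theta\text{ on }\partial D_k\}.
\]
With subscripts denoting covariant derivatives in an orthonormal frame, the Euler--Lagrange equation is
\begin{equation}\label{eqn:EL}
W\Div\frac{\nabla u}{W}=a^{ij}u_{ij}=f_k(u),\qquad a^{ij}\coloneqq\delta_{ij}-\frac{u_iu_j}{W^2}.
\end{equation}
The radial graph of a solution is a self-shrinker in the region $\abs{x}<e^k$.

Let $U\subset D_k$ be the cap of radius $\frac\pi4$ around the north pole and set
\[
\Psi_k(s)\coloneqq\int_0^s\rho_k,\qquad V_k(u)\coloneqq\int_U\Psi_k(u).
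\]
The next two lemmas show that the set $\{V_k=0\}$ is a mountain range for $E_k$.

\begin{lemma}[Sweepout]\label{lem:sweepout}
For large $k$ there is a smooth family $\{u^\tau\}_{\tau\in[-k,k]}$ in $\Adm_k$ such that $u^\tau=\tau$ on $U$ and
\[
E_k(u^\tau)\leq2\pi+2\pi\rho(\tau)+o(1).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the distance from the north pole.
Let $\chi(\phi)$ be a smooth, nondecreasing function which equals $1$ on $\partial D_k$ and vanishes outside the collar of width $k^{-2}$ along $\partial D_k$.
Set $u^\tau\coloneqq(1-\chi)\tau+\chi k\sin n\theta$.
The complement of the collar contributes at most $2\pi\rho(\tau)$ to $E_k(u^\tau)$.
The collar has area at most $2\pi k^{-2}$.
On it, $W\leq\abs{\partial_\phi u^\tau}+1+2nk$, and $u^\tau$ is monotone along each meridian.
Its contribution is therefore at most
\[
\int_0^{2\pi}\abs[\big]{\Psi_k(k\sin n\theta)-\Psi_k(\tau)}\,d\theta+o(1).
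\]
By \eqref{eqn:weight}, replacing $k\sin n\theta$ by $\pm\infty$ according to its sign changes this integral by at most $o(1)$.
The integral then becomes $\pi\int_\tau^\infty\rho_k+\pi\int_{-\infty}^\tau\rho_k=2\pi+o(1)$.
\end{proof}

\begin{lemma}[Lower bound for the width]\label{lem:width}
There is $\delta>0$ such that for all large $k$, every $u\in\Adm_k$ with $V_k(u)=0$ satisfies $E_k(u)\geq2\pi+\delta$.
\end{lemma}

\begin{proof}
Let $s$ be a regular value of $u$ with $\abs{s}\leq\sqrt k$.
The level set $\{u=s\}$ has $2n$ boundary points, at mutual distance at least $\frac\pi n-o(1)$, and it contains $n$ disjoint arcs joining them in pairs.
Each arc has length at least $\frac\pi n-o(1)$ \emph{outside} $U$.
This is clear if it misses $U$, and otherwise that length is at least $2\dist(U,\partial D_k)=\frac\pi2-o(1)$, which suffices because $n\geq2$.
The coarea formula gives
\[
\int_{D_k\setminus U}\rho_k(u)W\geq\int_{D_k\setminus U}\rho_k(u)\abs{\nabla u}\geq(\pi-o(1))\int_{-\sqrt k}^{\sqrt k}\rho=2\pi-o(1).
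\]
On $U$, the function $\Psi_k(u)$ has mean zero.
The Poincar\'e inequality yields a constant $c>0$, depending only on $U$, with
\[
\int_U\rho_k(u)W\geq\frac12\int_U\bigl(\abs{\nabla(\Psi_k(u))}+\rho_k(u)\bigr)\geq c\int_U\bigl(\abs{\Psi_k(u)}+\rho_k(u)\bigr).
\]
Since $\abs{\Psi_k(s)}+\rho_k(s)\geq\min_{[-1,1]}\rho>0$ for all $s\in\R$, adding the two estimates proves the claim.
\end{proof}

\subsection{Mountain pass procedure}\label{subsec:pass}

We deform the sweepout by the flow
\begin{equation}\label{eqn:flow}
\partial_tu=a^{ij}u_{ij}-f_k(u)\quad\text{in }D_k,\qquad u=k\sin n\theta\quad\text{on }\partial D_k.
\end{equation}
The estimates for this flow are allowed to depend on $k$.

\begin{lemma}\label{lem:flow}
For every $u_0\in\Adm_k$, problem \eqref{eqn:flow} has a unique solution $u(t)\in\Adm_k$, $0\leq t<\infty$, with $u(0)=u_0$.
For each $t$, the map $u_0\mapsto u(t)$ is continuous in the supremum norm.
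For $t\geq1$, each derivative of $u$ is bounded in terms of $k$ and $\lVert u_0\rVert_{C^2}$.
Moreover,
\begin{equation}\label{eqn:dissipation}
\frac{d}{dt}E_k(u)=-\int_{D_k}\frac{\rho_k(u)}{W}(\partial_tu)^2\qquad\text{for }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa\coloneqq\sup\abs{f_k'}$.
At an interior extremum of the difference of two solutions $u,\tilde u$, their gradients, and hence their coefficients $a^{ij}$, agree.
The maximum principle thus gives $\sup\abs{u(t)-\tilde u(t)}\leq e^{\kappa t}\sup\abs{u_0-\tilde u_0}$.
This proves uniqueness, continuous dependence and preservation of the symmetry.
Identity \eqref{eqn:dissipation} follows by integration by parts.
By \ref{fact:parabolic}, it remains to bound $u$ and $\nabla u$.

Consider the linear operator $\Q\coloneqq\partial_t-a^{ij}\nabla_i\nabla_j$.
The eigenvalues of $(a^{ij})$ are $1$ and $W^{-2}$, and $(\omega_3)_{ij}=-\omega_3\delta_{ij}$.
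Hence, for every $b\geq0$,
\begin{equation}\label{eqn:barriers}
\Q\,\omega_3\geq\tfrac1k,\qquad \Q\,e^{-b\omega_3}\leq-\tfrac bk\,e^{-b\omega_3}.
\end{equation}
Since $\abs{\Q(u-u_0)}\leq\Lambda\coloneqq\sup\abs{f_k}+2\sup\abs{\nabla^2u_0}$, the first inequality and the maximum principle give
\[
\abs{u-u_0}\leq\Lambda(k\omega_3-1).
\]
This bounds $u$ on $D_k$ and $\nabla u$ on $\partial D_k$.
Next, differentiating \eqref{eqn:flow} in the direction $\nabla u$ and commuting derivatives on $\Sp^2$, we find
\[
W\Q W=-a^{ij}a^{lm}u_{il}u_{jm}-2a^{ij}W_iW_j-\bigl(1+f_k'(u)\bigr)\abs{\nabla u}^2.
\]
Consequently,
\[
\Q(W^{-1})=-W^{-2}\Q W-2W^{-3}a^{ij}W_iW_j\geq-\kappa W^{-1}.
\]
Thus $W^{-1}$ is a supersolution for $\Q+\kappa$, while $e^{-k\kappa\omega_3}$ is a subsolution by \eqref{eqn:barriers}.
We have $W^{-1}\geq c\,e^{-k\kappa\omega_3}$ on the parabolic boundary for some $c>0$ depending only on $k$ and $\lVert u_0\rVert_{C^2}$.
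The same inequality therefore holds everywhere.
\end{proof}

\begin{lemma}\label{lem:pass}
For all large $k$, equation \eqref{eqn:EL} has a solution $u_k\in\Adm_k$ with
\[
2\pi+\delta\leq E_k(u_k)\leq2\pi\bigl(1+\tfrac4e\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Let $u^\tau(t)$ be the flow starting at $u^\tau$.
For large $k$ we have $E_k(u^{\pm k})<2\pi+\delta$ by Lemma~\ref{lem:sweepout}.
By \eqref{eqn:dissipation} and Lemma~\ref{lem:width}, $V_k$ never vanishes along these two flows, so $V_k(u^{-k}(t))<0<V_k(u^{k}(t))$ for all $t$.
Hence, for every integer $i\geq2$ there is $\tau_i$ with $V_k(u^{\tau_i}(i))=0$.
For $0\leq t\leq i$, the value $E_k(u^{\tau_i}(t))$ then lies between the two asserted bounds.
We can therefore choose $t_i\in[1,i]$ such that the right-hand side of \eqref{eqn:dissipation}, evaluated at $u^{\tau_i}(t_i)$, tends to zero as $i\to\infty$.
By Lemma~\ref{lem:flow}, a subsequence of $u^{\tau_i}(t_i)$ converges smoothly, and its limit is the required solution.
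\end{proof}

\subsection{Passing to the limit}\label{subsec:limit}

Let $\Sigma_k$ be the radial graph of $u_k$, oriented so that $\sk{x,\nu}>0$, and let $A$ denote its second fundamental form.
It is a $G$-invariant, embedded disc in $\{x_3\geq\abs{x}/k\}$.
Its boundary consists of $2n$ consecutive \emph{edges}
\begin{equation}\label{eqn:edges}
\beta_j\colon\qquad x_3=\frac{\abs{x}}{k},\qquad\theta=\frac{j\pi}{n}+\frac{(-1)^j}{n}\arcsin\frac{\log\abs{x}}{k},\qquad e^{-k}\leq\abs{x}\leq e^k.
\end{equation}
If $\abs{\log r_k}/k\to0$, then $r_k^{-1}\beta_j$ converges to the ray $\zeta_j$ locally smoothly in $\R^3\setminus\{0\}$.

\begin{lemma}[Area and curvature estimates]\label{lem:estimates}
The following bounds hold uniformly in $k$.
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item\label{item:area} $\int_{\{s<u_k\leq s+1\}}W\leq8\pi$ for all $s\in\R$. In particular, $\area(\Sigma_k\cap\{\abs{x}\leq r\})\leq Cr^2$ for all $r>0$.
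\item\label{item:curvature} For every $R\geq1$ there is $C_R$ such that $\abs{x}\abs{A}\leq C_R$ on $\Sigma_k\cap\{\frac1k\leq\abs{x}\leq R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:area}
The vector field $Z=\nabla u_k/W$ satisfies $\abs{Z}\leq1$ and $\Div Z\leq2$ by \eqref{eqn:weight} and \eqref{eqn:EL}.
Let $h$ equal $-1$ on $(-\infty,s]$, vanish on $[s+1,\infty)$, and be affine in between.
Integration by parts gives
\[
\int_{\{s<u_k\leq s+1\}}\frac{\abs{\nabla u_k}^2}{W}=\int_{D_k}\sk{\nabla(h\circ u_k),Z}\leq\operatorname{length}(\partial D_k)+2\area(D_k)\leq6\pi.
\]
Since $W\leq\abs{\nabla u_k}^2/W+1$, the first bound follows.
The second follows by summation, because the area element of $\Sigma_k$ is $e^{2u_k}W$.

\ref{item:curvature}
Otherwise there are, along a subsequence, points $p_k$ in this region with $\abs{p_k}\abs{A(p_k)}\to\infty$.
Let $d_k(x)\coloneqq\frac12\abs{p_k}-\abs{x-p_k}$, let $q_k$ maximise $d_k\abs{A}$ on $\Sigma_k$, and set $\lambda_k\coloneqq\abs{A(q_k)}$.
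Then $\lambda_kd_k(q_k)\to\infty$, and hence $\lambda_k\to\infty$ and $\lambda_k\abs{q_k}\to\infty$.
Moreover, $\abs{A}\leq2\lambda_k$ within distance $\frac12d_k(q_k)$ of $q_k$.
We may assume that $q_k/\abs{q_k}\to v$.
By \ref{fact:compact}, a subsequence of $\lambda_k(\Sigma_k-q_k)$ converges to a complete, connected minimal surface $S$ with $\abs{A(0)}=1$ and $\sk{v,\nu}\geq0$.
The Gauss map of a nonflat minimal surface is open, so $\sk{v,\nu}>0$ in the interior of $S$.
If $\partial S=\emptyset$, this contradicts \ref{fact:osserman}.

If $\partial S\neq\emptyset$, then $\partial S$ is a horizontal line parallel to $v$ by \eqref{eqn:edges}.
Since $\Sigma_k$ lies above the cone $\{x_3=\abs{x}/k\}$ which contains its boundary, $S$ lies on the upper side of the horizontal plane through $\partial S$.
Along $\partial S$, the inward conormal thus stays in a closed half of the great circle $v^\perp\cap\Sp^2$, and so $\nu$ stays in a closed half of this circle as well.
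Extend $S$ to a complete minimal surface without boundary by Schwarz reflection in $\partial S$.
In the interior of the reflected copy, $\sk{v,\nu}<0$.
The Gauss map of the extension therefore omits an open half of $v^\perp\cap\Sp^2$, which again contradicts \ref{fact:osserman}.
\end{proof}

By \ref{fact:compact}, a subsequence of $\Sigma_k$ converges in $\R^3\setminus\{0\}$ to a $G$-invariant set $\Sigma_\infty\subset\{x_3\geq0\}$, with $m(p)$ sheets near $p$.
Set $m\coloneqq0$ outside $\Sigma_\infty$.
By \eqref{eqn:weight} and Lemma~\ref{lem:estimates}\,\ref{item:area}, the set $\{\abs{u_k}>s\}$ contributes at most $Ce^{-s}$ to $E_k(u_k)$.
No Gaussian area is therefore lost at the origin or at infinity, and Lemma~\ref{lem:pass} gives
\begin{equation}\label{eqn:mass}
1<\frac{1}{2\pi}\int_{\Sigma_\infty}m\,e^{-\frac14\abs{x}^2}\leq1+\frac4e<3.
\end{equation}
Let $N$ be the closure of $\Sigma_\infty\cap\{x_3>0\}$ in $\R^3\setminus\{0\}$.
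To study it, we write the self-shrinker equation as
\begin{equation}\label{eqn:coordinates}
\Div(\gamma\nabla x_i)=-\tfrac12\gamma x_i\quad(i=1,2,3),\qquad\gamma\coloneqq e^{-\frac14\abs{x}^2},
\end{equation}
where the derivatives are taken along the surface (cf.~\cite[\S\,3]{CM2012}).

\begin{lemma}\label{lem:nonflat}
The set $N$ is a nonempty, smooth self-shrinker, properly embedded in $\R^3\setminus\{0\}$.
Its boundary $\partial N=N\cap P$ is a union of some of the rays $\zeta_j$.
The number of sheets converging to $N$ is locally constant on $N$ and equals one on $\partial N$.
\end{lemma}

\begin{proof}
In $\{x_3>0\}$, smoothness and local constancy of $m$ follow from \ref{fact:compact}.
Let $p\in P\setminus\{0\}$.
By \eqref{eqn:coordinates} and the strong maximum principle for $x_3\geq0$, every limit disc through $p$ lies in $P$.
For the same reason, if $p$ is on a ray, the limit half-disc at $p$ either lies in $P$ or has its interior in $\{x_3>0\}$.
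Thus, near $p$, the set $N$ is either empty or equal to this half-disc, which is the limit of a single sheet.
In particular, $N\cap\zeta_j$ is open and closed in $\zeta_j$.

It remains to exclude $N=\emptyset$.
In that case $\Sigma_\infty\subset P$, and $m$ is constant on each of the $2n$ open sectors between the rays and changes by exactly one across each ray.
Being $G$-invariant, $m$ alternates between two integers $m_0$ and $m_0+1$.
As $\int_P\gamma=4\pi$, the middle term of \eqref{eqn:mass} equals $2m_0+1$.
But there is no odd integer strictly between $1$ and $3$.
\end{proof}

\begin{lemma}\label{lem:connected}
The surface $N$ is connected, its boundary consists of all $2n$ rays, and near each of its points exactly one sheet converges to it.
\end{lemma}

\begin{proof}
Let $N_1$ be a component of $N$, with inward conormal $\eta$.
Since $x_3\geq0$ vanishes on $\partial N_1$, the measure $d\mu\coloneqq\gamma\,\partial_\eta x_3\,ds$ on $\partial N_1$ is nonnegative.
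We apply the divergence theorem on $N_1$ to $\gamma\nabla x_3$ and to the fields $\gamma(x_i\nabla x_3-x_3\nabla x_i)$, $i=1,2$, which are divergence-free by \eqref{eqn:coordinates}.
These fields are bounded by $C(1+\abs{x})\gamma$ and $\area(N_1\cap\{\abs{x}\leq r\})\leq Cr^2$, so the errors from cutting off near the origin and near infinity tend to zero.
We obtain
\begin{equation}\label{eqn:balance}
\mu(\partial N_1)=\frac12\int_{N_1}\gamma x_3>0,\qquad\int_{\partial N_1}x\,d\mu=0.
\end{equation}
Hence $\partial N_1\neq\emptyset$, and the convex hull of the finite set $\partial N_1\cap\Sp^2$ contains the origin.

Since every component has boundary, Lemma~\ref{lem:nonflat} shows that exactly one sheet converges to $N$ near each of its points.
Consequently, for every $R>1$ and all large $k$ in our subsequence, there are embeddings
\begin{equation}\label{eqn:embedding}
\iota_k\colon N\cap\{R^{-1}<\abs{x}<R\}\to\Sigma_k,
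\end{equation}
close to the inclusion, which map interior points to interior points and points of $\zeta_j$ to $\beta_j$.
After a small adjustment, they preserve $\abs{x}$ on the rays.

Suppose that $N_2$ is a second component.
The sets $\partial N_1\cap\Sp^2$ and $\partial N_2\cap\Sp^2$ are disjoint subsets of the equator.
No line in $P$ separates them, because both convex hulls contain the origin.
There are therefore points $p_1,q_1$ in the first set and $p_2,q_2$ in the second which appear in the cyclic order $p_1,p_2,q_1,q_2$.
Join $p_i$ to $q_i$ by a path in $N_i$.
For large $R$ and $k$, the map $\iota_k$ sends these paths to disjoint paths in the disc $\Sigma_k$ whose endpoints alternate along $\partial\Sigma_k$.
This is impossible, so $N$ is connected.
Finally, $\partial N$ is nonempty and $G$-invariant, and $G$ is transitive on the rays.
\end{proof}

\subsection{Reflection and computation of the genus}\label{subsec:genus}

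We define
\[
\Theta_g\coloneqq N\cup\psi(N)\cup\{0\}.
\]
This set is closed, connected and unbounded.
The half-turn about any $\zeta_j$ is the composition of $\psi$ with a rotation in $G$, so it exchanges $N$ and $\psi(N)$.
Thus $\Theta_g$ is $\dih_n$-invariant.

\begin{lemma}\label{lem:smooth}
The set $\Theta_g$ is a smooth, properly embedded self-shrinker without boundary.
\end{lemma}

\begin{proof}
The surfaces $N$ and $\psi(N)$ lie in opposite half-spaces and meet only along the rays.
Near a point of $\zeta_j$, write $N$ as a graph over its tangent half-plane.
Then $\Theta_g$ is the graph of the odd extension.
This is a weak solution of class $C^1$ of the self-shrinker equation, and is therefore smooth.

It remains to consider the origin.
The integral of $\sk{x,\nu}\abs{x}^{-3}$ over $\Sigma_k$ is the area of its radial projection $D_k$, so
\begin{equation}\label{eqn:solid-angle}
\int_{\Theta_g\setminus\{0\}}\frac{\abs{\sk{x,\nu}}}{\abs{x}^3}\leq4\pi.
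\end{equation}
Let $r_i\to0$.
The bounds of Lemma~\ref{lem:estimates} pass to $N$.
By \ref{fact:compact}, a subsequence of $r_i^{-1}\Theta_g$ thus converges smoothly in $\R^3\setminus\{0\}$, with finite multiplicity, to a properly embedded minimal surface.
Since the integral in \eqref{eqn:solid-angle} is finite and scale-invariant, the limit satisfies $\sk{x,\nu}=0$ and is a cone.
Its link is a disjoint union of great circles, hence a single great circle, and it contains $2n\geq4$ points of the equator.
So every such limit is $P\setminus\{0\}$.

It follows that $x_3/\abs{x}\to0$ and that the tangent planes tend to $P$ as $x\to0$ in $\Theta_g\setminus\{0\}$.
Near the origin, vertical projection therefore makes $\Theta_g\setminus\{0\}$ a finite covering of a punctured disc.
The points in each fibre are ordered by height, so the covering consists of graphs of functions $w_1<\dots<w_\ell$.
Both $w_i$ and $\nabla w_i$ tend to zero at the puncture.
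Each $w_i$ thus extends as a weak solution of class $C^1$, which is smooth.
The extensions all vanish at the origin, so $\ell=1$ by the strong maximum principle.
\end{proof}

\begin{lemma}\label{lem:genus}
We have $\genus(\Theta_g)=g$.
\end{lemma}

\begin{proof}
Regard $\Sigma_k$ and $\psi(\Sigma_k)$ as polygons with edges $\beta_j$ and $\beta_j'\coloneqq\psi(\beta_{-j})$, respectively.
Form an abstract closed surface $X_k$ by gluing $\beta_j$ to $\beta_j'$ for every $j$, identifying points with equal $\abs{x}$.
As $\theta$ increases, $\abs{x}$ increases along one of $\beta_j,\beta_j'$ and decreases along the other, by \eqref{eqn:edges}.
Hence $X_k$ is orientable.
For the same reason, the edges with indices $j$ and $j+1$ share their inner endpoint in one polygon and their outer endpoint in the other.
All inner endpoints are therefore identified in $X_k$, and so are all outer endpoints.
With $2$ vertices, $2n$ edges and $2$ faces, $X_k$ has Euler characteristic $4-2n$ and genus $n-1=g$.

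Fix an interior point $p$ of $N$.
By Lemma~\ref{lem:connected}, for every $j$ there is a path $c_j$ in $\Theta_g$ from $p$ to $\psi(p)$ which meets $P$ only once, at a point of $\zeta_j$.
Let $K\subset\Theta_g\setminus\{0\}$ be any compact, connected subsurface containing all $c_j$.
For large $R$ and $k$, the maps $\iota_k$ from \eqref{eqn:embedding} and $\psi\circ\iota_k\circ\psi$ combine to an embedding $K\to X_k$.
As the two faces are discs, the images of the paths $c_j$ are homotopic, with fixed endpoints, to the edges of the dual graph of the cell decomposition of $X_k$.
The cycles of this graph generate $H_1(X_k)$, so $H_1(K)\to H_1(X_k)$ is surjective.
This map preserves intersection numbers.
The intersection form of $K$ therefore has rank $2g$, which means that $\genus(K)=g$.
Such subsurfaces $K$ exhaust $\Theta_g\setminus\{0\}$, and removing a point does not affect the genus.
\end{proof}

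Lemmas~\ref{lem:smooth} and~\ref{lem:genus} complete the proof of Theorem~\ref{thm:main}.

\begin{remark}
The construction gives some further information for $g\geq1$.
The surface $\Theta_g$ meets $P$ in exactly $g+1$ lines, it is invariant under the antiprismatic group of order $4(g+1)$ generated by $G$ and $\psi$, and $F(\Theta_g)\leq1+\frac4e$ by \eqref{eqn:mass}.
Moreover, $\Theta_g\cap\{x_3>0\}$ is itself a radial graph.
Indeed, $H=\frac12\sk{x,\nu}$ is nonnegative on $N$ and satisfies $\Div(\gamma\nabla H)=(\frac12-\abs{A}^2)\gamma H$ by \cite[\S\,5]{CM2012}.
It does not vanish identically, since $\Theta_g$ would then be a smooth cone and hence a plane.
By the strong maximum principle, rays from the origin meet the interior of $N$ transversally.
Each does so at most once, because it meets $\Sigma_k$ at most once.
\end{remark}

\end{document}
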